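\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\items}{\ensuremath{\mathbb{I}}}
\newcommand{\opt}{\ensuremath{\mathsf{Opt}}}
\newcommand{\algc}{\ensuremath{\mathsf{CC}}}
\newcommand{\algm}{\ensuremath{\mathsf{MC}}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\rank}{rank}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Sharp Randomized Bounds for Companion Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c=(n+1)(k+1)$. The randomized competitive ratio of the $(n,k)$-companion
cache is known to be at least $H_{c-1}$ and at most $O(\log c)$. We show that
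it is $\ln c+O(\ln\ln c)$. We also show that, with sufficiently many types, it
is at least $\ln k+(\frac14-o(1))\ln\ln k$. Thus for every fixed $n\geq1$ the
ratio is $\ln k+\Theta(\ln\ln k)$, and the harmonic lower bound is not tight.
The same method gives an $O(\log r)$-competitive algorithm for caching in any
matroid of rank $r$, improving on the previous $O(\log^2 r)$.
\end{abstract}

\section{Introduction}

A hardware cache rarely lets an item occupy an arbitrary slot. For the
idealized cache that does, competitive analysis gives exact answers, both
deterministic and randomized. For caches with placement restrictions, the
randomized answers have been known at best up to a constant factor. In this
paper we remove that factor for the companion cache. We also find that its
placement restrictions cost a randomized algorithm an unbounded additive term,
although they cost a deterministic algorithm nothing.

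\paragraph*{Problem Description:}
In the $(n,k)$-companion cache of Brehob et al.~\cite{BETW03}, each item has
one of $m$ types. Every type owns $k$ slots of the \emph{main cache}, and all
types share the $n$ slots of the \emph{companion cache}. A requested item must
be brought into the cache at unit cost, unless it is already there. As
in~\cite{MS04}, rearranging the cached items is free and bypassing is
forbidden. Throughout the paper
\[ c=(n+1)(k+1). \]
The sets of items that fit in the cache are the independent sets of a matroid,
whose largest circuits have $c$ elements. Allowing an arbitrary matroid gives
the \emph{matroid caching} problem~\cite{BCN14}. It includes \emph{restricted
caching} with free rearrangement, where each item has its own list of permitted
slots.

\paragraph*{Previous Results:}
For paging with $r$ slots the deterministic ratio is $r$~\cite{ST85}, and the
randomized ratio is the harmonic number $H_r$~\cite{FKLMSY91,MS91,ACN00}.
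Mendel and Seiden~\cite{MS04} observed that companion caching contains paging
with $c-1$ slots, and proved that its deterministic ratio is exactly $c-1$.
They placed the randomized ratio between $H_{c-1}$ and $O(\log n\log k)$, and
conjectured that it is $O(\log n+\log k)$.

Buchbinder, Chen and Naor~\cite{BCN14} proved this bound. For a matroid of rank
$r$ whose largest circuit has size $\gamma$, they obtained the ratio
$O(\min\{d,\log r\}\log\gamma)$, where $d$ is the diameter of an auxiliary
graph. In terms of the cache size alone this is $O(\log^2r)$, which is also the
bound quoted for restricted caching in~\cite{CHLPRSY}. To our knowledge these
are the best previous results. For the related model of caching with reserves,
Ibrahimpur et al.~\cite{IPSVW23} give a marking algorithm whose ratio is
logarithmic in the cache size.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|lll|}
\multicolumn{3}{l}{Previous Results:}\\ \hline
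Problem & Upper Bound & Lower Bound\\ \hline
companion \cite{MS04} & $O(\log n\log k)$ & $H_{c-1}$\\
companion \cite{BCN14} & $O(\log c)$ & \\
matroid of rank $r$ \cite{BCN14,FKLMSY91} & $O(\log^2 r)$ & $H_r$\\ \hline
\multicolumn{3}{l}{}\\
\multicolumn{3}{l}{New Results:}\\ \hline
Problem & Upper Bound & Lower Bound\\ \hline
companion & $\ln c+5\ln\ln c+O(1)$ & $\ln k+(\frac14-o(1))\ln\ln k$\\
matroid of rank $r$ & $O(\log r)$ & \\ \hline
\end{tabular}
\end{center}
\caption{Randomized competitive ratios. The new lower bound uses
$n+O(\ln^{3/2}k)$ types.}
\label{table:results}
\end{table}

\paragraph*{Our Results:}
We give an algorithm for the companion cache with ratio
$\ln c+5\ln\ln c+O(1)$, for all $n$, $k$ and $m$ (Theorem~\ref{thm:upper}).
This matches the lower bound of~\cite{MS04} up to a factor $1+o(1)$.

The deterministic result suggests that the exact answer should be $H_{c-1}$.
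We disprove this. Already with one companion slot, the ratio is at least
$\ln k+(\frac14-o(1))\ln\ln k$ (Theorem~\ref{thm:lower}). Hence for
$n\le(\ln k)^{1/5}$ and sufficiently many types, the ratio is
$\ln c+\Theta(\ln\ln c)$. For large $n$ the order of the second term remains
open.

Finally, we show that caching in every matroid of rank $r$ has ratio
$O(\log r)$ (Theorem~\ref{thm:matroid}), which is optimal as a function of $r$.
Table~\ref{table:results} compares the bounds.

Our algorithms keep the greedy basis for randomly perturbed priorities, so no
rounding step is needed. Random priorities were used for paging
in~\cite{ACN00,BMN15}, and perturbed optima for online learning
in~\cite{KV05}. The priorities are raised multiplicatively, as in the
primal-dual algorithms of~\cite{BBN12,BCN14}. Temporarily excluding a type from
the companion cache is related to the type preference rule of~\cite{MS04} and
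to the isolated agents of~\cite{IPSVW23}.

\section{The Problem}

Let $\items$ be a finite set of items, and let $M$ be a matroid on $\items$
without loops. The cache must always be independent in $M$, and must contain
each item when it is requested. An online algorithm $A$ is
\emph{$R$-competitive} if $\E[\cost_A(\sigma)]-R\cost_{\opt}(\sigma)$ is
bounded above over all request sequences $\sigma$. Here $\opt$ is the optimal
offline algorithm, and $\sigma$ does not depend on the random choices of $A$.

The \emph{nullity} of a set is $\nul(S)=|S|-\rank(S)$. Every cache misses at
least $\nul(S)$ items of $S$. We write $z^+=\max\{z,0\}$, and
$\lambda(S)=\sum_{f\in S}\lambda_f$ for a vector $\lambda$.

In the companion caching problem we assume that $n,k\ge1$, that $m>n$, and that
each type has more than $k$ items. Writing $S_t$ for the items of type $t$ in
$S$, we have
\[ \nul(S)=\Bigl(\sum_t(|S_t|-k)^+-n\Bigr)^+ . \]
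If $S$ is dependent and every nonempty $S_t$ has more than $k$ items, then
\begin{equation}\label{eq:size}
|S|\le(k+1)(n+\nul(S))\le c\nul(S).
\end{equation}

It is convenient to let algorithms load and evict items at any time, paying one
unit per load. The following standard fact shows that this changes nothing.

\begin{proposition}\label{prop:lazy}
Any such algorithm can be simulated online by one that acts only on a fault,
and then loads the requested item and evicts at most one item. The cost grows
by at most an additive constant.
\end{proposition}
\begin{proof}
Let $B$ be the simulated cache and $B^*$ the real one. On a fault on $e$, load
$e$. If this creates a circuit, evict an item of the circuit that is not in
$B$. Every fault decreases $|B\setminus B^*|$ by one, and this quantity
increases only when the simulated algorithm pays for a load.
\end{proof}

We take $\opt$ to be of this form, so it has at most $\cost_{\opt}(\sigma)$
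evictions.

\section{A Lower Bound on the Competitive Ratio}

\begin{theorem}\label{thm:lower}
Let $k$ be sufficiently large, $n\ge1$, and $m\ge n+2(\ln k)^{3/2}$. The
randomized competitive ratio of the $(n,k)$-companion caching problem is at
least
\[ \ln k+\tfrac14\ln\ln k-O(\ln\ln\ln k). \]
\end{theorem}

We construct a random request sequence on which no online decision helps. The
offline algorithm can pass one companion slot among the types according to any
of about $\sqrt{\ln k}$ plans. The plans are equally expensive, but they evict
from a large family of types at different times. These types then receive
identical requests, so a plan that is lucky in one of them is lucky in all of
them.

\subsection{Requests in Continuous Time}

Only $k+1$ items of each type are used. A type \emph{runs at speed}
$v\in[0,1]$ if, given the past, each of these items is requested at Poisson
rate $v$. The items of one type are requested independently. Requests to
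different types may coincide, in which case they are issued consecutively. The
\emph{local time} of a type is the integral of its speed.

We let $n-1$ types run at speed $1$ throughout, independently of everything
else. The offline algorithm holds them entirely, which leaves it one companion
slot. From now on, ``type'' refers to the remaining types.

\begin{proposition}\label{prop:online}
The expected cost of any online algorithm is at least the expectation of the
total local time of all types minus the elapsed time.
\end{proposition}
\begin{proof}
Counting the $n-1$ special types, at any moment all but at most $n$ types have
an uncached item. Such an item is requested at a rate equal to the speed of its
type, and must then be loaded. So cost accrues at a rate of at least the sum of
all speeds minus $n$. The special types contribute $n-1$ to this sum.
\end{proof}

Put $\ell=\ln k-\ln\ln\ln k$ and $p=1/\ln k$, so that $k\exp(-\ell)=\ln\ln k$.
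A \emph{stretch} of a type is an interval of its local time during which the
offline algorithm gives it only its $k$ main slots.

\begin{proposition}\label{prop:stretch}
A stretch of length at most $\ell$, chosen independently of the requests to its
type, can be served with at most $1/(1-p)$ evictions in expectation.
\end{proposition}
\begin{proof}
Use Belady's rule~\cite{B66}. At the start, and whenever the missing item is
requested, leave out the item whose next request is latest. Each such choice
costs at most one eviction and has at least $k$ candidates. Another choice is
needed only if all the candidates are requested before the stretch ends. Given
the past, this has probability at most $(1-\exp(-\ell))^k\le p$.
\end{proof}

\subsection{The Request Sequence}

Define
\[ h=\lceil\sqrt\ell\,\rceil,\quad \Delta=\frac{\ell}{h(h-1)},\quad
w=h\Delta=\frac{\ell}{h-1},\quad g=h^3,\quad
J=\Bigl\lfloor\frac h{\ln\ell}\Bigr\rfloor,\quad a=\ln\frac J4 . \]
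Then $\Delta=1+o(1)$ and $a=\frac12\ln\ln k-O(\ln\ln\ln k)$. We use
\emph{control types} $C_0,\dots,C_{h-1}$ and \emph{bulk types}
$F_0,\dots,F_{g-1}$. For $0\le i<J$ and $0\le j<g$, let
\[ \bar\jmath=j\bmod h,\qquad u(i,j)=(i+j)\bmod h . \]
Call $F_j$ \emph{regular} if $\bar\jmath\le h-J$. In that case
$u(i,j)=\bar\jmath+i$ for all $i<J$. At most $g/\ln\ell$ bulk types are
irregular.

The sequence consists of independent rounds, each with four stages. Times are
measured from the start of the round. Types that are not mentioned in a stage
have speed $0$. Except in Stage~3, different types are requested independently.

\paragraph*{Stage 1.}
This stage lasts $gw$ time units. The type $C_u$ runs throughout at speed
$\ell/(\ell+u\Delta)$. The type $F_j$ runs at speed $1$ during the $j$th
\emph{window} $[jw,(j+1)w)$.

For $0\le i<J$, \emph{plan $i$} is the following use of the companion slot. In
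the $j$th window, with $u=u(i,j)$, the slot belongs to $F_j$ for the first
$u\Delta$ time units, and to $C_u$ for the rest of the window. Then $C_u$ next
receives the slot in window $j+h$, after waiting
$(h-1)w+u\Delta=\ell+u\Delta$ time units. This is exactly $\ell$ units of its
local time. Therefore, under plan $i$:
\begin{enumerate}
\item The control types have at most $g+h$ stretches in the round, each of
length at most $\ell$.
\item The type $F_j$ has a single stretch. It begins at local time
$u(i,j)\Delta$ and continues to the end of the round.
\end{enumerate}

\paragraph*{Stage 2.}
Each regular $F_j$ runs at speed $1$ until its local time is
$w+\bar\jmath\Delta$. Under plan $i$, the stretch of every regular type has now
lasted $w-i\Delta$.

\paragraph*{Stage 3.}
Number the items of each regular type $1,\dots,k+1$ in the order of their last
requests. The least recent come first, preceded by any items not yet requested
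in this round. Start $k+1$ independent Poisson processes of rate $1$. At each
arrival of process $s$, request item $s$ of every regular type. Let
\[ \theta_i=\ell+a-w+i\Delta . \]
After $\theta_i$ time units of this stage, the plan-$i$ stretch of every
regular type has length $\ell+a$. Plan $i$ \emph{succeeds} if at that moment
every regular type has an item that was not requested during this stretch. Let
$i^*$ be the first plan that succeeds, or $J-1$ if there is none. The stage
ends after $\theta_{i^*}$ time units. This is a stopping time.

\paragraph*{Stage 4.}
Each irregular $F_j$ runs at speed $1$ until its local time is
$u(i^*,j)\Delta+\ell$.

\subsection{The Cost of a Round}

\begin{proposition}\label{prop:success}
With probability at least $1-2p$, some plan succeeds.
\end{proposition}
\begin{proof}
Let $b_i=\lfloor\frac k2\exp(i\Delta-w)\rfloor$ for $-1\le i<J$. Fix a regular
type and a plan $i$. At the end of Stage~2, the items not requested during the
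plan-$i$ stretch form an initial segment of the numbering. Its size is binomial
with mean $(k+1)\exp(i\Delta-w)\ge\sqrt k$. By Chernoff's bound, except with
probability $gJ\exp(-\sqrt k/8)\le p$, this segment contains $1,\dots,b_i$ for
every regular type and every $i$.

In that case plan $i$ succeeds if some process $s\in(b_{i-1},b_i]$ has no
arrival by time $\theta_i$. There are at least $\frac k4\exp(i\Delta-w)$ such
processes. So the probability that all of them have an arrival is at most
\[ \exp\bigl(-\tfrac k4\exp(i\Delta-w-\theta_i)\bigr)
=\exp\bigl(-(\ln\ln k)/J\bigr). \]
Different values of $i$ involve disjoint sets of processes. The probability
that this happens for all $J$ values is thus at most $\exp(-\ln\ln k)=p$.
\end{proof}

\begin{lemma}\label{lem:offline}
An offline algorithm can serve the sequence with $2g(1+O(p))$ expected
evictions per round.
\end{lemma}
\begin{proof}
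Follow plan $i^*$. It depends only on the requests to regular types. Hence
Proposition~\ref{prop:stretch} applies to the stretches of the control types
and of the irregular types.

A regular type needs one eviction if some plan succeeds. Otherwise $i^*=J-1$,
and we split its stretch into two halves, each of length at most $\ell$. Let
$1+Y_1$ and $1+Y_2$ bound the evictions in these halves. Define $Y_1,Y_2\ge0$
on the whole probability space by imagining that Stage~3 always continues to
time $\theta_{J-1}$. Viewed alone, a regular type receives independent Poisson
requests, so $\E Y_1,\E Y_2\le p/(1-p)$. The expected number of evictions from
this type is therefore at most $1+2p+2p/(1-p)$.

We have accounted for at most $2g+h$ stretches, and $h/g=O(p)$.
\end{proof}

\begin{lemma}\label{lem:online}
Every online algorithm has expected cost at least $g(2\ell+a-O(1))$ per round.
\end{lemma}
\begin{proof}
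We apply Proposition~\ref{prop:online}. In Stage~1 the local time of the bulk
types cancels the elapsed time. The speeds of the control types sum to at least
$\sum_u(1-u\Delta/\ell)=h-\frac12$. So Stage~1 contributes at least
\[ gw(h-\tfrac12)=g(\ell+w/2). \]
In the other stages $F_j$ runs for local time $u(i^*,j)\Delta+\ell-w$, plus $a$
if it is regular. Since $h$ divides $g$, we have
$\sum_ju(i^*,j)\Delta=g(w-\Delta)/2$ whatever the value of $i^*$. These stages
last at most $4\ell$ time units in total, so they contribute at least
\[ g(\ell-w/2-\Delta/2)+ag(1-1/\ln\ell)-4\ell . \]
Add the two contributions, and use $a\le\ln\ell$ and $g\ge\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The construction uses $g+h+n-1\le m$ types, and does not depend on the online
algorithm. The number of offline loads exceeds the number of offline evictions
by at most the cache size. Letting the number of rounds tend to infinity,
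Lemmas~\ref{lem:offline} and~\ref{lem:online} show that the competitive ratio
is at least
\[ \frac{2\ell+a-O(1)}{2(1+O(p))}=\ell+\frac a2-O(1). \qedhere \]
\end{proof}

\section{Random Clocks and Greedy Bases}\label{sec:clocks}

This section develops the tools common to both of our algorithms.

Add to $\items$ some \emph{dummy} elements, and let $N$ be a matroid on the
enlarged set such that every $N$-independent set of items is $M$-independent.
Each item $f$ has a \emph{rate}
\[ \lambda_f\in\{0\}\cup\{\eta,2\eta,4\eta,\dots,\Lambda\}, \]
where $\eta<1\le\Lambda$ are powers of two. Initially all rates equal
$\Lambda$. Both $N$ and the rates will be deterministic functions of the
requests seen so far. An item of rate $0$ is \emph{marked}, and an item of rate
less than $1$ is \emph{light}. We always keep the set of marked items
independent in $N$.

The only randomness consists of independent variables $U_f$, uniform on
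$(0,1)$, which are drawn once at the start.

\begin{definition}
The \emph{clock} of an item $f$ is $X_f=U_f/\lambda_f$, which is infinite if
$f$ is marked. Every dummy has clock $1$. Order the elements by decreasing
clock, breaking ties in a fixed way, and let $B$ be the greedy basis of $N$ for
this order. The cache is $B\cap\items$. The elements of the complement $\bar B$
are called \emph{holes}, and $x_f=\Pr[f\in\bar B]$.
\end{definition}

We use the following standard properties of the greedy basis.
\begin{enumerate}
\item An element is a hole if and only if it is spanned by its predecessors. In
particular, marked items are cached.
\item The number of holes with clock greater than $\theta$ is the nullity of
the set of elements with clock greater than $\theta$.
\item Among the complements of bases, $\bar B$ maximizes $\sum\ln(1/X_f)$.
\end{enumerate}
For an item $f$, let $\tau_f$ be the largest $\theta$ such that $f$ is spanned
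by the other elements with clock at least $\theta$, or $0$ if there is none.
Then $\tau_f$ is independent of $U_f$. Almost surely, an unmarked item $f$ is a
hole exactly when $X_f<\tau_f$.

Our potential is
\[ \Phi=\E\sum_{f\in\bar B}\ln(1/X_f). \]
It is bounded in absolute value independently of the request sequence. The
\emph{amortized cost} of an operation is the expected number of elements that
enter $B$, plus the change in $\Phi$. It suffices to bound the total amortized
cost. The rates change through three operations:
\begin{description}
\item[Marking.] Set the rate of the requested item to $0$.
\item[Unmarking.] Give the rate $\eta$ to every item in a set $Z$ of marked
items.
\item[Doubling.] Double the rates in a set $S$ of items. The set $S$ contains
no item of rate $\Lambda$, and no marked item except possibly the requested
one.
\end{description}

\subsection{A Lower Bound on \opt}

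\begin{lemma}\label{lem:opt}
Summing over all doublings,
$\sum_S\nul_M(S)\le\log_2(\Lambda/\eta)\cdot\cost_{\opt}(\sigma)$.
\end{lemma}
\begin{proof}
Consider a doubling of $S$. After serving the current request, $\opt$ misses at
least $\nul_M(S)$ items of $S$. None of them is the requested item, so their
rates lie in $[\eta,\Lambda)$. Each of them has therefore been requested, and
has been evicted by $\opt$ since its last request. Charge one unit to that
eviction. Between two requests to an item, its positive rate can be doubled at
most $\log_2(\Lambda/\eta)$ times. This bounds the charge to each eviction.
\end{proof}

\subsection{The Cost of the Operations}

In this subsection nullities refer to $N$, and $B'$ is the basis after an
operation.

\begin{proposition}\label{prop:mark}
Suppose that the marked items together with $e$ are independent. Marking $e$
has amortized cost at most $0$. It creates at most one new hole, and all holes
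other than $e$ remain holes.
\end{proposition}
\begin{proof}
No element other than $e$ loses a predecessor, so only $e$ can enter $B$. If
$e\in B$, nothing changes. Otherwise $e$ replaces an element with the smallest
clock among the other elements of its fundamental circuit. That clock equals
$\tau_e$, which is finite by assumption. The sum defining $\Phi$ thus drops by
$\ln(\tau_e/X_e)$. Conditioned on the other clocks and on $X_e<\tau_e$, the
clock $X_e$ is uniform on an interval $(0,b)$ with $b\le\tau_e$. So the
conditional expectation of the drop is at least $1$, which pays for loading
$e$.
\end{proof}

\begin{proposition}\label{prop:double}
Doubling $S$ has amortized cost at most $\ln2\cdot\nul(S)+2\beta$, where
\[ \beta=\E|\bar B'\cap S|-\nul(S). \]
Moreover, $\E|\bar B'\cap S|\le2x(S)$, where $x$ is taken before the doubling.
\end{proposition}
\begin{proof}
Items of $S$ can only gain predecessors, and other elements can only lose them.
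So the elements that leave $B$ are in $S$, and those that enter are outside
$S$. The number that enter is
$|\bar B'\cap S|-|\bar B\cap S|\le|\bar B'\cap S|-\nul(S)$, which has
expectation $\beta$.

Since $\bar B$ is a maximizer for the old clocks, the sum defining $\Phi$ grows
by at most $\ln2\cdot|\bar B'\cap S|$. This proves the first claim. For the
second, an unmarked item has $x_f=\E\min\{1,\lambda_f\tau_f\}$, and doubling
does not increase $\tau_f$.
\end{proof}

\begin{proposition}\label{prop:unmark}
Let $\nu(\theta)=\E\nul\{f:X_f>\theta\}$ before $Z$ is unmarked, and let
$\theta_0\ge1$. The expected number of new holes is at most
$|Z|\eta\theta_0+\nu(\theta_0)$, and the amortized cost is at most
\[ 2|Z|\eta\theta_0+\nu(\theta_0)
+\int_{\theta_0}^\infty\nu(\theta)\,\frac{d\theta}{\theta}. \]
If $Z$ lies in a direct summand of $N$, then $\nu$ may be computed in that
summand.
\end{proposition}
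\begin{proof}
Let $y(\theta)$ and $y'(\theta)$ count the holes with clock greater than
$\theta$, before and after the operation. Let $z(\theta)$ count the items of
$Z$ whose new clock is at most $\theta$, so that $\E z(\theta)\le|Z|\eta\theta$.
Since $y$ and $y'$ are nullities,
\[ 0\le y(\theta)-y'(\theta)\le\min\{z(\theta),y(\theta)\}. \]
Only items of $Z$ can leave $B$, so at most $z(\theta_0)+y(\theta_0)$ elements
leave, and equally many enter. The total number of holes is unchanged. Hence
the sum defining $\Phi$ grows by
$\int_0^\infty(y(\theta)-y'(\theta))\,d\theta/\theta$. Bound $y-y'$ by $z$
below $\theta_0$ and by $y$ above $\theta_0$. Other direct summands are not
affected by the operation.
\end{proof}

To bound $\nu$ we use a familiar computation for randomly sampled sets in a
matroid (compare~\cite{CCPV07}).

\begin{proposition}\label{prop:decay}
Consider any matroid on a set of items. Let $Y_\theta$ be the set of its items
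with clock greater than $\theta$, let $Y_\theta^\circ$ be the union of the
circuits contained in $Y_\theta$, and let $\nu(\theta)=\E\nul(Y_\theta)$. Then
$\nu$ is continuous, and for all but finitely many $\theta$,
\[ -\nu'(\theta)\ge\E\,\lambda(Y_\theta^\circ). \]
In particular, if $\lambda(S)\ge\delta\nul(S)$ for all $S$, then
$\nu(\theta)\le\nu(1)\exp(-\delta(\theta-1))$ for $\theta\ge1$.
\end{proposition}
\begin{proof}
The function $\nu$ is multilinear in the probabilities
$p_f=(1-\lambda_f\theta)^+$. Its partial derivative with respect to $p_f$ is
the probability that $Y_\theta\setminus\{f\}$ spans $f$. This is at least
$\Pr[f\in Y_\theta^\circ]$. If $p_f>0$ then $dp_f/d\theta=-\lambda_f$, and if
$p_f=0$ then $f\notin Y_\theta$. The last statement follows because
$\nul(Y_\theta^\circ)=\nul(Y_\theta)$.
\end{proof}

\section{A Randomized Algorithm for the Companion Cache}

In this section $\nul$ refers to the companion matroid $M$. Let $q$ be the
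least power of two with $q\ge\max\{8,\ln c\}$. Put $\delta=1/q$ and
$\Lambda=q^2$, and let $\eta$ be the largest power of two with
$\eta\le1/(cq^3)$.

There are $n$ dummies, and each type is either \emph{open} or \emph{closed}. A
set is independent in $N$ if it can be placed in the cache with dummies using
only companion slots, and items of closed types using only main slots. Thus $N$
is a transversal matroid of rank $mk+n$. The basis $B$ consists of the $k$
items of each type with the largest clocks, together with the $n$ largest
clocks among the dummies and the remaining items of open types. In particular,
no item with clock less than $1$ is in the companion cache.

\begin{definition}
Let $V_t$ be the set of light items of type $t$, and let $d_t=|V_t|-k$ and
$\mu_t=\lambda(V_t)$. Type $t$ is \emph{saturated} if $d_t\le0$ or
$\mu_t>qd_t$. The rates are \emph{$\alpha$-feasible} if
$\lambda(S)\ge\alpha\nul(S)$ for every $S\subseteq\items$.
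\end{definition}

\paragraph*{Algorithm \algc.}
Initially all types are closed. On a request for $e$, let $\lambda^e$ denote
the current rates with $\lambda_e$ replaced by $0$.
\begin{enumerate}
\item If the type of $e$ is closed and is not saturated under $\lambda^e$, open
it.
\item If $\lambda^e$ is $\delta$-feasible, mark $e$ and stop.
\item Otherwise, unmark all marked items of open types, and then mark $e$.
\item While the rates are not $2\delta$-feasible: double the set $S$ of all
items of open types that have rate less than $\Lambda$, and then close every
open type that is saturated.
\end{enumerate}

\begin{theorem}\label{thm:upper}
Algorithm \algc\ is $(\ln c+5\ln\ln c+O(1))$-competitive. The constant in
$O(1)$ is absolute.
\end{theorem}

\subsection{Basic Properties and Proof Overview}

By Proposition~\ref{prop:mark}, marking is free. We will show that doubling $S$
costs $(\ln2+O(1/q))\nul(S)$, and that all other operations can be absorbed in
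the error term. Lemma~\ref{lem:opt} then gives the theorem. A saturated type
almost never uses the companion cache, so it is cheap to open or close.

We will use the following observation twice. If $t$ is saturated and
$Y\subseteq V_t$ has $k+d$ items with $d\ge1$, then
\begin{equation}\label{eq:sat}
\lambda(Y)\ge\mu_t-(d_t-d)\ge d .
\end{equation}

\begin{proposition}\label{prop:witness}
If the rates are not $\alpha$-feasible, where $\alpha\le1$, then there is a set
$W$ with $\lambda(W)<\alpha\nul(W)$ that consists of light items of unsaturated
types, and in which every nonempty $W_t$ has more than $k$ items.
\end{proposition}
\begin{proof}
Take $W$ minimal with $\lambda(W)<\alpha\nul(W)$. No nonempty $Y\subseteq W$
satisfies $\lambda(Y)\ge\nul(W)-\nul(W\setminus Y)$, since otherwise
$W\setminus Y$ would also violate feasibility. Taking $Y$ to be a single item
shows that all items of $W$ are light. Taking $Y=W_t$ shows that $|W_t|>k$,
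and, by~\eqref{eq:sat}, that $t$ is not saturated.
\end{proof}

\begin{proposition}\label{prop:invariants}
Algorithm \algc\ has the following properties.
\begin{enumerate}
\item Closed types are saturated. In particular, a type is saturated at the
moment it is opened or closed.
\item Step~3 is followed by at least one doubling, and Step~4 terminates.
\item Between requests the rates are $\delta$-feasible.
\item At each doubling, every open type has $d_t\ge1$ and $\mu_t\le(q+1)d_t$.
\item The marked items are always independent in $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
The rates in a closed type change only when one of its items is marked. Step~1
opens the type beforehand if this would make it unsaturated. This gives
Property~1.

When Step~3 is executed, apply Proposition~\ref{prop:witness} to $\lambda^e$
with $\alpha=\delta$. By~\eqref{eq:size}, after the step we have
\[ \lambda(W)<\delta\nul(W)+\eta|W|\le2\delta\nul(W), \]
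so the loop is entered. In each iteration, Proposition~\ref{prop:witness} gives
at least two light items of open types, and only $e$ is marked in these types.
So some positive rate is doubled, which can happen only finitely often. This
gives Property~2, and Property~3 follows from the stopping conditions.

After each iteration of Step~4 the open types are unsaturated. Marking keeps a
type unsaturated, and a type opened in Step~1 is unsaturated once $e$ is
marked. Unmarking does not change $d_t$, and adds at most
$\eta|V_t|\le\eta(k+1)d_t\le d_t$ to $\mu_t$. This gives Property~4.

A saturated type has at most $k$ marked items: either $|V_t|\le k$, or more
than $d_t$ of its light items have positive rate. Under $\delta$-feasible rates
the marked items are independent in $M$, and hence in $N$. After Step~3, the
only marked item in an open type is $e$. This gives Property~5.
\end{proof}

\subsection{Analysis of the Competitive Ratio for Algorithm \algc}

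The open types and the dummies form a direct summand of $N$, which we call the
\emph{open part}. On the items of the open part, $N$ agrees with $M$.

\begin{proposition}\label{prop:openclose}
Opening or closing a type has amortized cost at most $2\exp(1-q/2)$.
\end{proposition}
\begin{proof}
The type $t$ is saturated. For $\theta\ge1$ let
$y(\theta)=(|\{f\in V_t:X_f>\theta\}|-k)^+$. When $t$ is open, it has at most
$y(1)$ items in the companion cache. The basis with $t$ closed is obtained by
replacing these items with other elements, whose clocks are no larger and are
at least $1$. So in either direction at most $y(1)$ elements enter $B$, and the
sum defining $\Phi$ changes by at most
$\int_1^\infty y(\theta)\,d\theta/\theta$.

If $d_t\le0$ then $y=0$. Otherwise $y(1)=(d_t-K)^+$, where $K$ counts the items
of $V_t$ with clock at most $1$. This is a sum of independent indicators with
mean $\mu_t>qd_t$, so
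\[ \E y(1)\le\E\exp(d_t-K)\le\exp(d_t-\mu_t/2)\le\exp(1-q/2). \]
By~\eqref{eq:sat} and Proposition~\ref{prop:decay}, applied to the uniform
matroid of rank $k$ on $V_t$, we have $\E y(\theta)\le\E y(1)\exp(1-\theta)$.
The expected integral is therefore at most $\E y(1)$.
\end{proof}

\begin{proposition}\label{prop:ccdouble}
Consider a doubling of $S$ in Step~4, and let $s=\nul(S)$. Its amortized cost
is at most $(\ln2+14/q)s$, and at most $2(q+1)s$ types are closed after it.
\end{proposition}
\begin{proof}
The quantities $\lambda,V_t,d_t,\mu_t$ below are taken before the doubling. Let
$V$ be the union of the sets $V_t$ over the open types. Let $W$ be given by
Proposition~\ref{prop:witness} with $\alpha=2\delta$. Then
$W\subseteq V\subseteq S$, and in particular $s\ge1$.

Build $V$ from $W$ in two steps. First add the remaining light items of the
types that meet $W$. Each adds $1$ to the nullity and less than $1$ to the
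total rate. Then add $V_t$ for each other open type. This adds $d_t$ to the
nullity and at most $(q+1)d_t$ to the total rate. It follows that
\begin{equation}\label{eq:mass}
\lambda(V)\le(q+1)\nul(V)\le(q+1)s .
\end{equation}

The set $S$ is dependent and has more than $k$ items of every open type, so it
spans the open part. Hence $|\bar B'\cap S|-s$ is the number of elements of
$B'$ that are in the open part but not in $S$. There are two kinds of such
elements.
\begin{itemize}
\item \emph{Dummies.} We have $\sum_t(|W_t|-k)^+>n$. If $K$ items of $W$ have
new clock at most $1$, then at least $n-K$ companion slots are filled by items.
So the expected number of dummies in $B'$ is at most
$\E K\le2\lambda(W)\le4s/q$.
\item \emph{Items whose rate was already $\Lambda$.} Their clocks are less than
$1/\Lambda$, so they can only be in main slots. Since $|V_t|\ge k$, their
number in type $t$ is at most the number of items of $V_t$ with new clock at
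most $1/\Lambda$. By~\eqref{eq:mass}, the expected total is at most
$2\lambda(V)/\Lambda\le3s/q$.
\end{itemize}
Thus Proposition~\ref{prop:double} applies with $\beta\le7s/q$.

If a type is closed after the doubling, then either one of its items ceased to
be light, or $2\mu_t>qd_t$. In both cases $\mu_t\ge\frac12$.
By~\eqref{eq:mass} there are at most $2(q+1)s$ such types.
\end{proof}

\begin{proposition}\label{prop:ccunmark}
The unmarking in Step~3 has amortized cost $O(s/q)$, where $s$ is the nullity
of the first set doubled after it.
\end{proposition}
\begin{proof}
Let $S$ be that set, and let $Z$ be the set being unmarked. Then
$Z\subseteq S$, so $|Z|\le cs$ by~\eqref{eq:size}. We apply
Proposition~\ref{prop:unmark} in the open part. Its elements with clock greater
than $1$ are light items, and these belong to $S$. Hence $\nu(1)\le s$. Before
the unmarking the rates are $\delta$-feasible, so Proposition~\ref{prop:decay}
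gives $\nu(\theta)\le s\exp(-(\theta-1)/q)$ for $\theta\ge1$. With
$\theta_0=q^2$, the amortized cost is at most
\[ 2cs\eta q^2+2s\exp\bigl(-(q^2-1)/q\bigr)=O(s/q). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The requested item is marked, and hence cached, when its processing ends. We
charge each unmarking to the next doubling. We charge each closing, together
with the next opening of the same type, to the doubling that precedes the
closing. Only the first opening of each type is left uncharged, and these
openings contribute a constant.

By Propositions~\ref{prop:mark} and~\ref{prop:openclose}--\ref{prop:ccunmark},
the total charge to a doubling of $S$ is at most
\[ \bigl(\ln2+O(1/q)+8(q+1)\exp(1-q/2)\bigr)\nul(S)
=\bigl(\ln2+O(1/q)\bigr)\nul(S). \]
We have $\Lambda/\eta\le2cq^5$ and $q=\Theta(\ln c)$. By Lemma~\ref{lem:opt},
the competitive ratio is at most
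\[ \bigl(\ln2+O(1/q)\bigr)\log_2(2cq^5)=\ln c+5\ln\ln c+O(1). \qedhere \]
\end{proof}

Combining Theorems~\ref{thm:lower} and~\ref{thm:upper} with the lower bound
$H_{c-1}$ of~\cite{MS04}, we obtain:

\begin{corollary}
The randomized competitive ratio of the $(n,k)$-companion caching problem is
$\ln c+O(\ln\ln c)$. If $k$ is sufficiently large, $1\le n\le(\ln k)^{1/5}$,
and $m\ge n+2(\ln k)^{3/2}$, then it is $H_{c-1}+\Theta(\ln\ln c)$.
\end{corollary}

\section{A Randomized Algorithm for General Matroids}

Now let $M$ be any matroid of rank $r\ge2$ without loops. Add $r$ dummies. A
set is independent in $N$ if it has at most $r$ elements and its items are
independent in $M$. Let $\Lambda=1$, and let $\eta$ be the largest power of two
with $\eta\le1/(4r^2)$.

Let $V$ denote the current set of light items. In a general matroid the hole
probabilities $x_f$ can be much larger than the rates, so the algorithm is
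guided by $x$ itself. This is legitimate because $x$ is a deterministic
function of the rates.

\paragraph*{Algorithm \algm.}
On a request for $e$:
\begin{enumerate}
\item If $x(S\setminus\{e\})\ge3\nul(S)$ for all $S\subseteq V\cup\{e\}$, mark
$e$ and stop.
\item Otherwise, unmark all marked items, and then mark $e$.
\item While some $S\subseteq V$ has $x(S)<5\nul(S)$, double the first such $S$
in a fixed order.
\end{enumerate}

\begin{theorem}\label{thm:matroid}
Algorithm \algm\ is $O(\log r)$-competitive.
\end{theorem}

The marked items remain independent. Indeed, they have $x_f=0$, so the test in
Step~1 fails if they are dependent together with $e$. After Step~2 only $e$ is
marked. Step~3 terminates, since a dependent set contains an item other than
$e$, and the rate of that item is doubled. Finally, between requests,
\begin{equation}\label{eq:stable}
x(S)\ge3\nul(S)\qquad\text{for all }S\subseteq V .
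\end{equation}
This is clear initially and after Step~3. After Step~1 it holds because marking
$e$ does not decrease $x_f$ for $f\ne e$ (Proposition~\ref{prop:mark}).

\begin{proposition}\label{prop:poly}
If~\eqref{eq:stable} holds, then $\nu(\theta)=\E\nul\{f:X_f>\theta\}$ satisfies
$\nu(\theta)\le r/(2\theta^2)$ for all $\theta\ge1$.
\end{proposition}
\begin{proof}
For $\theta\ge1$ the set $Y_\theta=\{f:X_f>\theta\}$ is contained in $V$. Every
item satisfies
\[ x_f\le\lambda_f\theta+\Pr[f\in\bar B\text{ and }X_f>\theta], \]
and the last terms sum to $\nu(\theta)$ over all items. Hence every fixed
$S\subseteq V$ satisfies
\[ \theta\lambda(S)\ge x(S)-\nu(\theta)\ge3\nul(S)-\nu(\theta). \]
Apply this to each possible value of $Y_\theta^\circ$ and take expectations.
Proposition~\ref{prop:decay} gives $-\theta\nu'(\theta)\ge2\nu(\theta)$, and so
$\nu(\theta)\le\nu(1)/\theta^2$. Moreover,
\[ 3\nul(V)\le x(V)\le|V|\le\nul(V)+r , \]
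so $\nu(1)\le\nul(V)\le r/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Marking has amortized cost at most $0$. In Step~2 at most $r$ items are
unmarked. By Proposition~\ref{prop:poly} and Proposition~\ref{prop:unmark} with
$\theta_0=2r$, this creates at most one new hole in expectation, and has
amortized cost at most $2$.

Let $S$ be a set that failed the test in Step~1. Then $\nul(S)\ge1$. Marking
$e$ creates at most one further hole, so after Step~2 we have $S\subseteq V$
and
\[ x(S)<3\nul(S)+2\le5\nul(S). \]
Thus Step~3 performs at least one doubling, and we charge the unmarking to it.

For any set $S$ doubled in Step~3, Proposition~\ref{prop:double} applies with
$\beta\le9\nul(S)$. So the total charge to this doubling is at most
$21\nul(S)$. By Lemma~\ref{lem:opt}, the competitive ratio is at most
$21\log_2(8r^2)$.
\end{proof}

\section{Concluding Remarks}

The randomized competitive ratio of companion caching is now known up to an
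additive $O(\ln\ln c)$, and for fixed $n$ this term is necessary. Several
questions remain.

For fixed $n$, the coefficient of $\ln\ln k$ lies between $\frac14$ and $5$; we
have not tried to optimize either constant. When $n$ is large compared to
$\ln k$, Theorem~\ref{thm:lower} does not improve on $H_{c-1}$, and we do not
know whether the ratio is then $\ln c+O(1)$. We have also not analyzed the
particular algorithm $\mathsf{CW}$ proposed in~\cite{MS04}.

For general matroids, Algorithm \algm\ uses exact hole probabilities, and we
make no claim about its running time. We also leave open whether the rank in
Theorem~\ref{thm:matroid} can be replaced by the size of the largest circuit.

\end{document}
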